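\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[a4paper, total={6.8in, 9in}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\size}{\mathit{size}}

\title{A Simpler Analysis of Smooth Heaps and Slim Heaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smooth heaps and slim heaps are self-adjusting priority queues. Their amortized cost is $O(\lg n)$ per deletion, $O(\lg\lg n)$ per key decrease, and $O(1)$ for every other operation. These bounds were first proved for an implementation that collects decreased nodes in a buffer [Hartmann, Kozma, Sinnamon, Tarjan, 2021], and later, by a much longer argument, without the buffer [Sinnamon, Tarjan, 2023].

We give a short proof of the first result. It treats the two heaps as one and reduces the analysis of delete-min to a single telescoping sum. We also give a new, elementary proof of the second result, based on comparing the binary representations of integer ranks. Both proofs are self-contained.
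\end{abstract}

\section{Introduction}

A heap maintains a set of keyed items under insertion, deletion of the minimum, key decrease, and melding. The benchmark for comparison-based heaps is the Fibonacci heap~\cite{FT87}. With $n$ items it spends $O(\lg n)$ amortized time on a deletion and $O(1)$ on anything else, where $\lg$ is the binary logarithm.

\subparagraph*{Self-adjusting heaps.}
A self-adjusting heap, such as the pairing heap~\cite{FSST86}, keeps no balance information. This has a price: in two broad models of such heaps, \emph{decrease-key} needs $\Omega(\lg\lg n)$ amortized time if the other operations take $O(\lg n)$~\cite{Fredman99,IO14}. Upper bounds that approach this limit have required long arguments~\cite{Pettie05,ST25,TX26}.

\subparagraph*{Smooth heaps and slim heaps.}
Kozma and Saranurak~\cite{KS18} introduced the smooth heap and analyzed it as a sorting algorithm. Hartmann, Kozma, Sinnamon, and Tarjan~\cite{HKST21} added the slim heap and analyzed both structures on arbitrary sequences of operations. Their main result is Theorem~\ref{thm:main} below, in which \emph{decrease-key} uses a buffer devised by Elmasry~\cite{Elmasry09}. Their analysis of \emph{delete-min} first shifts potential between neighboring roots, with separate potentials, shifting rules, and lemmas for the two heaps. It then redistributes the potential again along the roots that win links. Sinnamon and Tarjan~\cite{ST23,ST25} removed the buffer, by an analysis that is considerably more involved. We know of no other proofs of these bounds.

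We prove Theorem~\ref{thm:main} in Sections~\ref{sec:analysis} and~\ref{sec:buffer}. The idea is to do the accounting on the \emph{boundaries} between adjacent roots. Each boundary produces exactly one link, which is won by the smaller of the two roots beside it. The cost of a link can be bounded in terms of its winner alone, so the cost of a \emph{delete-min} is bounded by a sum over adjacent pairs, and this sum telescopes. No potential is shifted, and the distinction between smooth and slim heaps never arises. Section~\ref{sec:simple}, which is not needed for Theorem~\ref{thm:main}, uses the same accounting to reprove the bounds without the buffer.

Several ingredients are borrowed. Our potential is a variant of the one in~\cite{HKST21}, which derives from~\cite{FSST86}, as does the use of the inequality $4ab\le(a+b)^2$. The exemption of two recent children from the potential is from~\cite{HKST21}, and Section~\ref{sec:buffer} streamlines the treatment of the buffer given there. Lemma~\ref{lem:boundary} is an elementary property of Cartesian trees~\cite{Vuillemin80}, and boundaries already appear in the work of Sinnamon and Tarjan, who study the links that cross them. Section~\ref{sec:simple} lists its further debts to that work.

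\section{Smooth heaps and slim heaps}\label{sec:heaps}

The operations are \emph{make-heap}, \emph{find-min}, \emph{insert}, \emph{meld}, \emph{delete-min}, \emph{decrease-key}, and \emph{delete}. The last two receive a pointer to the node concerned. Keys need not be distinct. We use the data structures of~\cite{HKST21} without change.

\subsection{Efficiency}

Our bounds are amortized: a sequence of operations that starts with no heaps takes time at most the sum of the bounds of its operations. In asymptotic bounds we read $n$ and $t$ as $4$ whenever they are smaller.

\begin{theorem}[\cite{HKST21}]\label{thm:main}
Smooth heaps and slim heaps, with the buffered \emph{decrease-key}, have the following amortized times on a heap that currently has $n$ nodes: $O(\lg n)$ for \emph{delete-min} and \emph{delete}, $O(\lg\lg n)$ for \emph{decrease-key}, and $O(1)$ for \emph{make-heap}, \emph{find-min}, \emph{insert}, and \emph{meld}.
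\end{theorem}

\begin{theorem}[\cite{ST23,ST25}]\label{thm:simple}
The same bounds hold with the simple \emph{decrease-key}, which has no buffer. In this case $n$ can be replaced by $t$, the number of nodes currently in the heap that are eventually deleted.
\end{theorem}

\subsection{Data structures and terminology}

A heap is a list of heap-ordered trees. The first root on this \emph{root list}, the \emph{min-root}, has minimum key. The children of each node form a list as well. A \emph{link} of two adjacent roots makes the larger one, the \emph{loser}, a child of the smaller one, the \emph{winner}. It is a \emph{left} or a \emph{right} link according to the side of the winner on which the loser stood. A slim heap always puts the loser at the left end of the winner's list of children. A smooth heap uses the left end for a left link and the right end for a right link. With three pointers per node, a link, the removal of a node from a list, and the catenation of two root lists each take constant time.

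For the analysis we divide each list of children into two \emph{stacks} that meet at their bottoms. The \emph{front stack} has its top at the left end of the list, and the \emph{back stack} has its top at the right end. In both heaps, then, a link pushes the loser onto one of the two stacks of the winner.

\subsection{Operations}

The operations \emph{make-heap} and \emph{find-min} are trivial. A \emph{meld} catenates two root lists so that the smaller min-root comes first. An \emph{insert} adds a one-node tree to the root list, and we regard it as a meld with a one-node heap. We postpone \emph{decrease-key} and \emph{delete} to Section~\ref{sec:buffer}.

A \emph{delete-min} replaces the min-root by its list of children. The other roots, which follow these children on the root list, are the \emph{old roots}. Order all the roots by key, regarding the right one of two roots with equal keys as smaller. While there are at least two roots, take the leftmost root that is larger than each of its neighbors, and link it with its larger (or only) neighbor. A left-to-right scan that resumes at the winner after each link does this in time proportional to the number of links.

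Each pair of adjacent roots has a \emph{boundary} between them. Its \emph{owner} is the smaller of the two roots.

\begin{lemma}\label{lem:boundary}
Let $v_1,\dots,v_k$ be the root list when the linking starts. Its boundaries correspond one-to-one to the links, and each link is won by the owner of its boundary. The links form a binary tree on $v_1,\dots,v_k$, the \emph{treap}, whose symmetric order is the list order.
\end{lemma}

\begin{proof}
Suppose $v$ loses to its neighbor $u$. The boundary between them is owned by $u$ and disappears; match it with this link. If $v$ has another neighbor $w$, then $w$ owns the boundary between $v$ and $w$. This becomes the boundary between $u$ and $w$, and $w$ still owns it, because $u$ was the larger neighbor. Thus no boundary ever changes owner, which proves the first claim.

In particular, a root wins at most one link on each side. Since links join adjacent roots, it follows by induction that the links below each current root form a binary tree on an interval of $v_1,\dots,v_k$, in symmetric order.
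\end{proof}

\section{Efficiency of operations}\label{sec:analysis}

We use the potential method~\cite{Tarjan85}. The amortized cost of an operation is its actual cost plus the change in a non-negative potential that is initially zero. Each operation described so far has actual cost one plus its number of links.

\subsection{Definition of the potential}

Let $\size(x)$ be the number of nodes in the subtree of $x$. For a stack whose members have sizes $s_1,\dots,s_k$ from bottom to top, put
\[
m_i=1+s_1+\dots+s_i\quad(0\le i\le k),\qquad\qquad \varphi=\sum_{i=1}^{k-2}\lg m_i .
\]
The stack has potential $\varphi$, which does not depend on the sizes of its top two members. Each root $x$ on a root list has potential $2+2\lg\size(x)$. The total potential is the sum over all stacks and all such roots.

\begin{lemma}\label{lem:stack}
(a) Removing a member of a stack, or reducing its size, does not increase $\varphi$.

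(b) If a root $x$ wins one or two links, the potential of its stacks grows by at most $\lg\size(x)$ per link, where the size is taken before the first link.
\end{lemma}

\begin{proof}
(a) Reducing a size increases no $m_i$. After a removal, the stack is shorter by one and the new $m_i$ is at most the old $m_{i+1}$.

(b) Each push adds at most one term $\lg m_i$. The new children are among the top two members of their stacks, so this $m_i$ involves only former children and is at most $\size(x)$.
\end{proof}

\subsection{Amortized bounds}\label{sec:bounds}

An \emph{insert} raises the potential by $2$, and \emph{make-heap}, \emph{find-min}, and \emph{meld} leave it unchanged.

Consider a \emph{delete-min} on a heap of $n$ nodes, and take all sizes before the operation. It releases the potentials of the old roots and of the two stacks of the deleted node. It must supply at most $2+2\lg n$ to the final root. By Lemmas~\ref{lem:boundary} and~\ref{lem:stack}(b), the links and the resulting growth in potential are paid for if we charge each boundary
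\[
1+\lg\size(\text{its owner}).
\]
There are three kinds of boundaries.

\emph{Boundaries within a stack of the deleted node.} The owner of the boundary between members $i-1$ and $i$ has size at most $s_{i-1}+s_i=m_i-m_{i-2}$. Since $4m_{i-2}(m_i-m_{i-2})\le m_i^2$, the charge is at most $2\lg m_i-\lg m_{i-2}$. For a stack with $k\ge2$ members, the charges add up to at most
\[
\sum_{i=2}^{k}\bigl(2\lg m_i-\lg m_{i-2}\bigr)\;\le\;\varphi+2\lg m_{k-1}+2\lg m_k\;\le\;\varphi+4\lg n .
\]
The potential $\varphi$ released by the stack pays for all but $4\lg n$ of this.

\emph{Boundaries owned by an old root.} An old root owns at most two boundaries, and its potential pays for both.

\emph{Other boundaries.} There are at most two: one between the two stacks and one just before the first old root. Each is charged at most $1+\lg n$.

Altogether, the amortized cost of \emph{delete-min} is at most $5+12\lg n$.

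\section{Implementation of \emph{decrease-key} and \emph{delete}}\label{sec:buffer}

\subsection{Key decrease}

Both implementations of \emph{decrease-key} begin by changing the key of the given node $x$ and end by updating the min-root. If $x$ is a root, they do nothing else. Otherwise the \emph{simple} implementation moves $x$, with its subtree, to the root list.

The \emph{buffered} implementation also cuts $x$ from its parent. It then detaches the leftmost child of $x$, if there is one, and puts this child with its subtree in the position that $x$ vacated. The rest of the tree of $x$ goes into the \emph{buffer}, a second collection of roots. To \emph{empty} a nonempty buffer, sort its roots by non-increasing key, make each one the leftmost child of the next, and move the last one to the root list. A buffer is emptied on three occasions: when a \emph{decrease-key} brings it to $\lg n$ or more roots, at the start of a \emph{delete-min}, and when its heap is the smaller one in a \emph{meld}. Each heap also keeps its number of nodes and the minimum of its buffer, so \emph{find-min} still takes constant time.

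We choose the unit of time so that emptying a buffer of $b$ roots costs at most $b(1+\lg b)$, and we extend the potential as follows.
\begin{itemize}
\item A buffer of $b\ge1$ roots has potential $b(3+\lg b)$. Its roots have no root potential.
\item A heap of $n\ge1$ nodes has an additional potential of $2\lg n$.
\item A node in the buffer has a \emph{placeholder} of size zero on top of its front stack. The placeholder counts as a member in the definition of $\varphi$.
\end{itemize}

\emph{Entering the buffer.} When $x$ enters the buffer, the potential of its former tree does not increase, by Lemma~\ref{lem:stack}(a). Nor does that of its own stacks. If its front stack was nonempty, the placeholder just replaces the top member. Otherwise the front stack still has potential zero, and the back stack can only lose a member. Before the operation the buffer had $b\le\lg n$ roots, since $n$ decreases only in a \emph{delete-min}, which leaves the buffer empty. The potential of the buffer therefore grows by $O(1+\lg(b+1))=O(\lg\lg n)$.

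\emph{Emptying the buffer.} Each link replaces a placeholder by a child, which does not change $\varphi$. The one unused placeholder is discarded. The surviving root needs at most $2+2\lg n$, so the amortized cost of emptying is at most
\[
b(1+\lg b)-b(3+\lg b)+2+2\lg n\;=\;2+2\lg n-2b .
\]
In a \emph{decrease-key} this is at most $2$, so the whole operation costs $O(\lg\lg n)$. In a \emph{delete-min} it is $O(\lg n)$, and Section~\ref{sec:bounds} covers the rest of the operation. In a \emph{meld} of heaps with $n\ge n'\ge1$ nodes it is at most $2+2\lg n'$, while the heap potentials change by
\[
2\lg(n+n')-2\lg n-2\lg n'\;\le\;2-2\lg n' .
\]
Hence \emph{meld}, and with it \emph{insert}, costs $O(1)$.

\subsection{Arbitrary deletion}

We use the first of the implementations of \emph{delete} offered in~\cite{HKST21}: a \emph{decrease-key} to $-\infty$ followed by a \emph{delete-min}. Its amortized cost is $O(\lg n)$. This completes the proof of Theorem~\ref{thm:main}.\qed

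\section{The buffer is not needed}\label{sec:simple}

We now prove Theorem~\ref{thm:simple}, using only Section~\ref{sec:heaps}. Fix a sequence of operations, with each \emph{delete} expanded as above, and let
\[
W=(\text{number of operations})+\sum_{\textit{decrease-key}}\lg\lg t+\sum_{\textit{delete-min}}\lg t .
\]
It suffices to show that there are $O(W)$ links. We give each link an integer \emph{label} and show that, apart from errors totalling $O(W)$, the link made at a boundary has a larger label than the links just cut beside it. The sum of the labels then telescopes.

Setting aside the nodes that are never deleted is an idea of Iacono~\cite{Iacono00}. From Sinnamon and Tarjan~\cite{ST23,ST25}, who build on Pettie~\cite{Pettie05}, we take the distinction between real and phantom links and the overall plan: give each node a doubly logarithmic score, bound its total variation, and record in each link the score of its winner. The new parts are the score itself and Lemma~\ref{lem:clusters}. They let us examine the heap only between operations and dispense with the masses of~\cite{ST23,ST25} and their exceptional cases.

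\subsection{Ranks, classes, and labels}

A node is \emph{temporary} if it is eventually deleted. A link is \emph{real} if it is eventually cut by the deletion of its winner, and \emph{phantom} otherwise. A phantom link is either cut by a \emph{decrease-key} or is the last link that its loser loses, so there are at most $W$ of them.

The \emph{weight} of $x$ is the number of temporary nodes reachable from $x$ by descending along zero or more real links. The \emph{rank} $r(x)$ is the number of binary digits of the weight, so $r(x)\le1+\lg t$. A node that is not temporary has weight and rank zero. Only roots win links or are deleted. Hence $r(x)$ never decreases, and it changes only when $x$ wins a link. Charging the final rank of each node to its deletion shows that the ranks increase by $O(W)$ in total.

Call a link \emph{descending}, \emph{level}, or \emph{ascending} according as the loser has smaller, equal, or larger rank than the winner at the end of the \emph{delete-min} that makes it. A real link is never ascending. If it is level, with common rank $\rho\ge1$, then the winner has weight below $2^\rho$ after gaining at least $2^{\rho-1}$, so its rank rose in this \emph{delete-min}. A node wins at most two links per \emph{delete-min}, so \emph{all but $O(W)$ links are descending}.

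For integers $a,b\ge0$, let $\delta(a,b)$ be the number of integers $j\ge0$ with $\lfloor a/2^j\rfloor\ne\lfloor b/2^j\rfloor$. For $a\ne b$ this is the position, counted from $1$, of the highest bit in which they differ. Thus $\delta(a,b)\le j$ exactly when $\lfloor a/2^j\rfloor=\lfloor b/2^j\rfloor$. We use three facts.
\begin{itemize}
\item[(D1)] If $a,b\le M$, then $\delta(a,b)\le\lceil\lg(M+1)\rceil$.
\item[(D2)] Along a non-decreasing sequence in $[0,M]$, the values of $\delta$ on consecutive terms sum to at most $\sum_j M/2^j=2M$.
\item[(D3)] If $a>b>c$, then $\delta(a,b)\ne\delta(b,c)$. Indeed, $b$ has a $0$ in position $\delta(a,b)$ and a $1$ in position $\delta(b,c)$.
\end{itemize}

Between operations, each node $x$ has a \emph{ceiling} $R(x)$, a \emph{class} $\kappa(x)=\delta(r(x),R(x))$, and a \emph{label} $\lambda(x)$. If $x$ is a root, then $R(x)=r(x)$ and $\lambda(x)=0$, so its class is zero too. If $x$ is a child of $p$, then $R(x)$ and $\lambda(x)$ are the rank and the class that $p$ had at the end of the \emph{delete-min} that linked them. The \emph{defect} of $x$ is
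\[
e(x)=\max\{0,\ \lambda(x)+1-\kappa(x)\}.
\]
These values stay fixed while the link to $p$ lasts, so we also attribute them to that link. Within a \emph{delete-min}, unprimed values are those before the operation and primed values are those after it.

An old root of a \emph{delete-min} was last put on the root list by an \emph{insert} or a \emph{decrease-key}, or left there by a \emph{delete-min}, and its rank has not changed since. We call that operation its \emph{source}. Each operation is the source of at most one occurrence of an old root.

\subsection{Classes change little}

Consider the treap of a \emph{delete-min} and an integer $j\ge0$, and write $[a]$ for $\lfloor a/2^j\rfloor$. Remove the links of the treap whose ends differ in $[r']$, and call the remaining components \emph{$j$-clusters}. A node $x$ of the treap has $\kappa'(x)>j$ exactly when it is the top of a $j$-cluster and is not the root of the treap. Call $x$ \emph{$j$-marked} if $\kappa(x)\le j$, that is, if $[r(x)]=[R(x)]$. Let $C$ be the number of $j$-clusters that contain a $j$-marked node but not the root of the treap, summed over all $j$ and all \emph{delete-min} operations.

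\begin{lemma}\label{lem:clusters}
$C=O(W)$.
\end{lemma}

\begin{proof}
Fix a \emph{delete-min} and a value of $j$. Split the root list $v_1,\dots,v_k$ into pieces:
\begin{itemize}
\item[(i)] between neighbors that differ in $[R]$;
\item[(ii)] on both sides of each node with $[r]\ne[r']$;
\item[(iii)] at both ends of the treap subtree of each node whose $[r']$ exceeds that of its treap parent.
\end{itemize}
We claim that two $j$-marked nodes $x\ne y$ in the same piece lie in the same $j$-cluster. By (i), all nodes of the piece have the same value $[R]=\theta$. They all have $r\le R$, because the links cut by the deletion are real. By (ii), they all have $[r']=[r]\le\theta$, with equality for $x$ and $y$. The lowest common ancestor $z$ of $x$ and $y$ in the treap lies in the list interval from $x$ to $y$, so $[r'(z)]\le\theta$. Below each link on the paths from $z$ down to $x$ and $y$ is a subtree that contains exactly one of $x$ and $y$. Since no split separates them, (iii) shows that $[r']$ never increases on the way down. Thus $[r']=\theta$ along both paths, which proves the claim.

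The contribution to $C$ is therefore at most one plus the number of splits. It is zero if $2^j>1+\lg t$, since the treap is then a single cluster. So the ones add up to $O(\lg\lg t)$ per \emph{delete-min}, and it remains to count the splits over all $j$.

(i) A boundary is split $\delta(R(v_i),R(v_{i+1}))$ times. All ceilings on the list are at most $1+\lg t$. In a stack of the deleted node they are ranks of that node at successive times, so they are monotone, and (D2) gives $O(\lg t)$ splits. We charge a boundary between two old roots to the source of one with the larger rank. By (D1), this costs $O(1)$ for an \emph{insert} and $O(\lg\lg t)$ for any other source, with $t$ taken at the time of the source. At most two boundaries remain, and each is split $O(\lg\lg t)$ times.

(ii) A node causes at most $2\delta(r,r')$ splits. By (D2), the total over its lifetime is at most four times its final rank, which we charge to its deletion.

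(iii) These splits come from ascending links. By (D1), an ascending link with loser $x$ causes $O(\lg(r'(x)+1))$ of them. The link is phantom, and $x$ is temporary because its rank is positive. So a later \emph{decrease-key} cuts the link. At that time $x$ still has the same rank, and we charge $O(\lg\lg t)$ to that operation.
\end{proof}

Let $V(x)$ be the sum of the absolute changes of $\kappa(x)$ over time, including a final change to zero at the end of the sequence. Let $V=\sum_x V(x)$.

\begin{lemma}\label{lem:defects}
$V=O(W)$, and the defects of all links sum to $O(W)$.
\end{lemma}

\begin{proof}
The class of $x$ starts and ends at zero, and it can increase only when $x$ is in the treap of a \emph{delete-min}. If $\kappa(x)\le j<\kappa'(x)$, then $x$ is the top of a $j$-cluster counted in $C$. The increases thus sum to at most $C$, and $V\le2C$.

Now let $x$ lose a link to $p$. The label of this link is $\kappa'(p)$. Its defect is zero if $\kappa'(p)<\kappa'(x)$, one if $\kappa'(p)=\kappa'(x)$, and at most $2(\kappa'(p)-\kappa'(x))$ otherwise.

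Suppose $\kappa'(p)=\kappa'(x)$. By (D3), either $p$ is the root of the treap, or one of the two treap links directly above $x$ and $p$ is not descending. The treap is binary, so this happens $O(W)$ times.

For the last case we count the integers $j$ with $\kappa'(x)\le j<\kappa'(p)$. For each of them, $x$ is in a $j$-cluster whose top is $p$, and $p$ is not the root. If $\kappa(x)\le j$, this cluster is counted in $C$, and it arises in this way for at most two nodes $x$. Otherwise $\kappa'(x)\le j<\kappa(x)$, so $j$ accounts for one unit of decrease in the class of $x$. The count over all links is at most $2C+V$.
\end{proof}

\subsection{Counting the links}

Consider a \emph{delete-min} that deletes $u$ and links $v_1,\dots,v_k$, where $k\ge1$. Put $\lambda_i=\lambda(v_i)$ and $\lambda_{k+1}=0$. The labels in a stack of $u$ are values of $\kappa(u)$ at successive times. Even with a zero added at each end, their variation is at most $V(u)$. Old roots have label zero, so
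\begin{equation}\label{eq:variation}
\sum_{i=1}^{k}|\lambda_i-\lambda_{i+1}|\le2V(u).
\end{equation}

Let $v$ be the owner of the boundary between $v_i$ and $v_{i+1}$. By Lemma~\ref{lem:boundary}, the corresponding link gets the label $\kappa'(v)$. We have $\kappa(v)\ge\lambda(v)+1-e(v)$, and $\lambda(v)$ is $\lambda_i$ or $\lambda_{i+1}$. Therefore
\[
1\;\le\;\bigl(\kappa'(v)-\lambda_i\bigr)+|\lambda_i-\lambda_{i+1}|+e(v)+|\kappa(v)-\kappa'(v)| .
\]
Sum this over $i<k$, add $0=-\lambda_k+|\lambda_k-\lambda_{k+1}|$, and apply~\eqref{eq:variation}. Since a node owns at most two boundaries,
\[
k-1\;\le\sum_{\text{links made}}\lambda\;-\sum_{\text{links cut}}\lambda\;+\;2V(u)+2\sum_{i=1}^{k}\bigl(e(v_i)+|\kappa(v_i)-\kappa'(v_i)|\bigr).
\]

Now sum over all \emph{delete-min} operations. Each $e(v_i)$ is either the defect of a link being cut or the defect $1$ of an old root, which we charge to its source. By Lemma~\ref{lem:defects}, the last two terms add up to $O(W)$. In the first two terms the labels of the real links cancel, leaving those of the phantom links. The label of a link is at most its class plus its defect. The classes of the phantom links sum to at most $V$, because the class of the loser drops to zero when such a link is cut or the sequence ends. By Lemma~\ref{lem:defects} again, these labels sum to $O(W)$. Hence there are $O(W)$ links, which proves Theorem~\ref{thm:simple}.\qed

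\section{Remarks}

Neither proof depends on which stack receives the loser of a link during the linking of the root list, or on the order of the old roots. Both theorems therefore hold for any rule that puts each such loser at one end or the other of the winner's list of children. Smooth heaps and slim heaps correspond to two of these rules.

We have not optimized constants. The bound $5+12\lg n$ of Section~\ref{sec:bounds} compares with $5+3\lg n$ for slim heaps and $5+4\lg n$ for smooth heaps in~\cite{HKST21}. We have also treated only the forest versions of the two heaps, as defined in~\cite{HKST21}, whereas~\cite{ST25} covers single-tree versions as well.

For multipass pairing heaps~\cite{ST25} and pure pairing heaps~\cite{TX26}, the best bound we know for \emph{decrease-key} is $O(\lg\lg n\cdot\lg\lg\lg n)$. Lemma~\ref{lem:boundary} fails for these heaps. We do not know whether classes and clusters can help to remove the extra factor.

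\end{document}
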